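\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Pb}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\cD}{\mathcal D}
\newcommand{\cC}{\mathcal C}
\newcommand{\hi}{\hat\imath}
\newcommand{\IC}[1]{$(\mathrm{IC}_{#1})$}
\newcommand{\pp}{\mathsf p}

\title{Joint Law of the Knots and Spacing Tests for the\\ Least Angle Regression with an Arbitrary Design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aza\"is and De Castro showed that, under Gaussian noise, the first $K$ knots of the Least Angle Regression (LARS) are conditionally distributed as independent Gaussian variables constrained to be ordered, provided that the selected path passes an Irrepresentable Check of order $K$. We remove this hypothesis.

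There are three main results. First, we give the joint law for every design. It is the ordered Gaussian law if and only if a non-strict form of the check holds. Under the null hypothesis, a check of order $b-1$ already makes the $b$-th knot smaller, in likelihood ratio order, than the ordered Gaussian law predicts. Second, the Generalized Spacing test on knots $a<b<c$ is therefore valid under a check of order $b-1$, whatever $c$, and this order is optimal for every triple. The test is valid for all designs if and only if $b=1$, and for all designs with unit columns if and only if $b\le2$. Third, moving one endpoint in the formula gives an explicit test of false negatives that is valid at every step, for every design, with no check. The proofs rest on a monotonicity theorem of Efron type for the spacings of ordered log-concave variables, which we prove by matrix scaling.

\medskip\noindent
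\emph{Keywords:} Selective Inference; Least Angle Regression; Spacing Test; Stochastic Order.

\noindent
\emph{Math Subject Classification:} 62E15, 62F03, 62J05, 60E15.
\end{abstract}

\section{Introduction}

Along a regression path the variables enter one at a time, and one has to decide when those that remain are noise. The same data choose the variables and test them, so a valid answer requires the law of the test statistic conditional on the selection. For LARS \cite{EHJT}, the natural statistics are the knots $\lambda_1\ge\lambda_2\ge\cdots$ at which the variables enter. Their use goes back to the covariance test \cite{LTTT}. Tibshirani, Taylor, Lockhart and Tibshirani \cite{TTLT} found the exact conditional law of one knot when everything else is held fixed.

Holding the next knot fixed is costly when several variables compete to enter. Aza\"is and De Castro \cite{AD} obtained the joint law of $K$ knots and built tests on non-consecutive knots from it. Their results require the first $K$ steps to pass the \emph{Irrepresentable Check}. This condition can be verified on the data, but it limits $K$: in their experiment with a $100\times1000$ Gaussian design it typically holds up to order about $16$. When it fails, their procedure stops without an answer.

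This paper determines what happens without the check. We make no assumption on the design, not even general position, and $K$ may be as large as its rank.

\subsection{Joint law of LARS knots without the Irrepresentable Check}

We observe $Y\sim\mathcal N_n(\mu,\sigma^2\mathrm{Id}_n)$, where $\mu\in\R^n$ is arbitrary; in the linear model, $\mu=X\beta^0$. The noise level $\sigma$ is known, except in Section~\ref{sec:unknown}. The design $X\in\R^{n\times p}$ has rank $r\ge1$ and columns $X_1,\dots,X_p$. Signs are encoded by $X_{p+j}:=-X_j$, and $[k]:=\{1,\dots,k\}$.

Fix $K\in[r]$ and let $\hi=(\hi_1,\dots,\hi_K)\in[2p]^K$ be the first signed variables selected by LARS (see Section~\ref{sec:lars}). We use the conventions $\lambda_0=\infty$ and $\lambda_{r+1}=0$. A \emph{path} is a sequence $I=(i_1,\dots,i_K)$ with $\Pb(\hi=I)>0$. Given a path, let $H_k:=\mathrm{Span}(X_{i_1},\dots,X_{i_k})$, let $P_k^\perp$ be the orthogonal projection onto $H_k^\perp$, and let $u_k\in H_k$ be the equiangular vector, defined by $\langle X_{i_l},u_k\rangle=1$ for $l\le k$. Here $H_0=\{0\}$ and $u_0=0$. Put
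\[
\eta_k:=u_k-u_{k-1},\qquad m_k:=\frac{\langle\eta_k,\mu\rangle}{\|\eta_k\|^2},\qquad v_k:=\frac{\sigma}{\|\eta_k\|},\qquad W:=P_K^\perp Y .
\]
We say that $I$ satisfies the \emph{check of order $k$} if
\begin{equation}\tag{$\mathrm{IC}_k$}
\|X^\top u_l\|_\infty\le1\qquad\text{for all }l\le k .
\end{equation}
Condition \IC{0} is empty. If the columns have unit norm, \IC{1} always holds by the Cauchy--Schwarz inequality. The Irrepresentable Check of \cite{AD} is \IC{K} with strict inequality on the inactive coordinates.

Let $\varphi_{m,v^2}$ be the $\mathcal N(m,v^2)$ density. The main theorem of \cite{AD} states that, under their check and conditional on $\hi=I$ and $\lambda_{K+1}$, the vector $(\lambda_1,\dots,\lambda_K)$ has density proportional to
\begin{equation}\label{eq:OG}
\prod_{k=1}^K\varphi_{m_k,v_k^2}(\ell_k)\;\1_{\{\ell_1\ge\cdots\ge\ell_K\ge\lambda_{K+1}\}} .
\end{equation}
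We call this the \emph{ordered Gaussian law}.

\begin{itemize}
\item[\textbf{[Q1]}] \emph{What is the joint law for an arbitrary design, and how does it compare with \eqref{eq:OG}?}
\end{itemize}

On $\{\hi=I\}$, the knot $\lambda_{K+1}$ is a function $\lambda_+(W)$ of $W$, see \eqref{eq:plus}. For $\ell\in\R^K$ set $\ell_{K+1}:=\lambda_+(W)$ and
\[
R_k(\ell):=W+\ell_{K+1}u_K+\sum_{l=k}^K(\ell_l-\ell_{l+1})\,u_l,\qquad k\in[K+1].
\]
Define the polyhedron
\begin{equation}\label{eq:D}
\cD(W):=\Big\{\ell\in\R^K:\ \ell_1\ge\cdots\ge\ell_{K+1},\quad \|X^\top R_k(\ell)\|_\infty\le\ell_k\ \text{ for }k\in[K+1]\Big\}.
\end{equation}
We refer to $\|X^\top R_k(\ell)\|_\infty\le\ell_k$ as \emph{constraint $k$}.

\begin{theorem}[Conditional joint law for every design]\label{thm:law}
Let $X$ be any design and $I$ any path.
\begin{enumerate}
\item[(i)] Conditional on $\hi=I$ and $W$, the vector $(\lambda_1,\dots,\lambda_K)$ has density proportional to
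\[
\prod_{k=1}^K\varphi_{m_k,v_k^2}(\ell_k)\;\1_{\cD(W)}(\ell).
\]
\item[(ii)] Its law conditional on $\hi=I$ and $\lambda_{K+1}$ is \eqref{eq:OG} if and only if $I$ satisfies \IC{K}.
\item[(iii)] Let $b\in[K]$ and suppose only that $I$ satisfies \IC{b-1}. Condition on $\hi=I$ and $W$, and suppose that $m_k\le\lambda_{K+1}$ for $b<k\le K$, as is the case when $\mu\in H_b$. Then the density of $(\lambda_1,\dots,\lambda_b)$ is the corresponding marginal of \eqref{eq:OG} multiplied by a \textbf{nonincreasing function of $\ell_b$}.
\end{enumerate}
\end{theorem}

\noindent
The proof is in Section~\ref{sec:law}. Part (i) is elementary: it writes the polyhedral selection event of \cite{TTLT} in the coordinates of \cite{AD}. The substance is in part (iii). The constraints in \eqref{eq:D} can push the later knots up or down. Yet their total effect on $\lambda_b$ is always downward, however badly the check fails at steps $b,\dots,K$.

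\subsection{The Generalized Spacing test (GSt)}

For $0\le a<c-1\le K$ and $\infty\ge x>z\ge0$, let $Q_{ac}^{x,z}$ be the law with density proportional to
\[
\prod_{k=a+1}^{c-1}\varphi_{0,v_k^2}(\ell_k)\;\1_{\{x\ge\ell_{a+1}\ge\cdots\ge\ell_{c-1}\ge z\}} .
\]
For $0\le a<b<c\le K+1$, the GSt of \cite{AD} tests the hypothesis $\mu\in H_a$ with the $p$-value
\begin{equation}\label{eq:alpha}
\hat\alpha_{abc}:=Q_{ac}^{\lambda_a,\lambda_c}\{\ell_b\ge\lambda_b\}.
\end{equation}
For three consecutive knots, this is the conservative spacing test of \cite{TTLT}.

\begin{itemize}
\item[\textbf{[Q2]}] \emph{How much of the check is needed for $\hat\alpha_{abc}$ to be a valid $p$-value?}
\end{itemize}

\noindent$\bullet$ \textbf{Contribution (i):} The check is needed only before step $b$.

\begin{theorem}\label{thm:valid}
Let $0\le a<b<c\le K+1$. Let $I$ be a path that satisfies \IC{b-1} and $\mu\in H_a$. Then
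\[
\Pb\big(\hat\alpha_{abc}\le\alpha\ \big|\ \hi=I,\lambda_1,\dots,\lambda_a\big)\le\alpha\qquad\text{for all }\alpha\in(0,1),
\]
with equality if $I$ satisfies \IC{c-1}. In particular, the GSt is valid for every design when $b=1$, and for every design with unit columns when $b\le2$.
\end{theorem}

\noindent
The proof is in Section~\ref{sec:gst}.

\medskip
\noindent$\bullet$ \textbf{Contribution (ii):} The order $b-1$ cannot be lowered for any triple.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] Let $0\le a<b<c$ with $b\ge2$, and let $K=c-1$. There are a design and a path $I$ satisfying \IC{b-2} such that, for $\mu=0$,
\[
\Pb(\hat\alpha_{abc}\le\alpha\mid\hi=I)>\alpha\qquad\text{for all }\alpha\in(0,1).
\]
If $b\ge3$, the design can be taken with unit columns.
\item[(ii)] For every $\varepsilon>0$ there is a design such that $\Pb(\hat\alpha_{123}\le\varepsilon)\ge1-\varepsilon$ for $\mu=0$. There are also a design with unit columns and a mean $\mu$ such that $\Pb(\mu\in H_2,\ \hat\alpha_{234}\le\varepsilon)\ge1-\varepsilon$.
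\end{enumerate}
\end{theorem}

\noindent
The proof is in Section~\ref{sec:counter}. By part (ii), even the unconditional Type I error can be arbitrarily close to one.

\subsection{A testing procedure on false negatives for every design}

After selecting a model of size $a$, Aza\"is and De Castro test for false negatives with $\hat\alpha_{a,a+1,K+1}$. Theorem~\ref{thm:valid} reduces the order of the check for this test from $K$ to $a$. By Theorem~\ref{thm:sharp}, going further requires a change in the formula.

\begin{itemize}
\item[\textbf{[Q3]}] \emph{Is there an equally explicit test that needs no check at all?}
\end{itemize}

It is enough to move the lower endpoint. Flatten the knots that come after step $a$ at a level $s$:
\[
\lambda^{[s]}:=(\lambda_1,\dots,\lambda_a,\ \lambda_{a+1}\wedge s,\dots,\lambda_K\wedge s).
\]
Lower $s$ until this vector is about to leave $\cD(W)$, and set
\begin{equation}\label{eq:star}
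\lambda^*:=\min\big\{t\ge\lambda_{K+1}:\ \lambda^{[s]}\in\cD(W)\text{ for all }s\ge t\big\},\qquad
\hat c:=\min\{k>a:\ \lambda_k\le\lambda^*\}.
\end{equation}
The map $s\mapsto\lambda^{[s]}$ is affine between consecutive knots. So $\lambda^*$ is found by evaluating the inequalities of \eqref{eq:D} at the knots and interpolating linearly. The new $p$-value is \eqref{eq:alpha} with $(c,\lambda_c)$ replaced by $(\hat c,\lambda^*)$:
\[
\hat\alpha^*_a:=Q_{a\hat c}^{\lambda_a,\lambda^*}\{\ell_{a+1}\ge\lambda_{a+1}\}.
\]

\begin{theorem}\label{thm:free}
Let $X$ be any design and $0\le a<K$. Almost surely $\hat c\ge a+2$, so $\hat\alpha^*_a$ is well defined. For every path $I$ such that $\mu\in H_a$,
\[
\Pb\big(\hat\alpha^*_a\le\alpha\ \big|\ \hi=I,\lambda_1,\dots,\lambda_a\big)\le\alpha\qquad\text{for all }\alpha\in(0,1).
\]
If $\hi$ satisfies \IC{a}, then $\lambda^*=\lambda_{K+1}$ and $\hat\alpha^*_a=\hat\alpha_{a,a+1,K+1}$ almost surely.
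\end{theorem}

\noindent
The proof is in Section~\ref{sec:free}, which also treats a data-dependent model size.

\subsection{A monotonicity theorem for ordered log-concave variables}

The comparison with \eqref{eq:OG} comes from a result that does not involve LARS. Let
\[
O_d:=\{x\in\R^d:\ x_1\ge\cdots\ge x_d\ge0\}.
\]
The \emph{gaps} of $x\in O_d$ are $\delta_k:=x_k-x_{k+1}$, with $x_{d+1}:=0$. We call a function $U$ on $O_d$ \emph{stretch-increasing} if, written in terms of the gaps,
\[
s\longmapsto U(s\delta_1,\dots,s\delta_m,\delta_{m+1},\dots,\delta_d)
\]
is nondecreasing on $[0,\infty)$ for all $\delta$ and all $m\in[d]$. We write $x\wedge s:=(x_1\wedge s,\dots,x_d\wedge s)$.

\begin{theorem}\label{thm:mono}
Let $f_2,\dots,f_d:[0,\infty)\to(0,\infty)$ be continuous, nonincreasing and log-concave. For $t>0$, let $\pi_t$ be the probability on $\{x\in O_d:x_1=t\}$ with density proportional to $\prod_{k\ge2}f_k(x_k)$ (a point mass if $d=1$).
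\begin{enumerate}
\item[(i)] If $U$ is bounded, continuous and stretch-increasing, then $t\mapsto\int U\,d\pi_t$ is nondecreasing.
\item[(ii)] If $C\subset\R^d$ is closed and convex, then $t\mapsto\pi_t\{x:\ x\wedge s\in C\text{ for all }s\ge0\}$ is nonincreasing.
\end{enumerate}
\end{theorem}

\noindent
The proof is in Appendix~\ref{app}. Efron's theorem \cite{Efron} says that independent log-concave variables, conditioned on their sum, increase with that sum. Here the gaps increase with their sum $t$, and so do all the ratios $\delta_k/\delta_{k+1}$, jointly. Comparing ratios of gaps is the finite form of the convex transform order of van Zwet \cite{vZ}; see also \cite{BD}. We build a coupling by iterated matrix scaling and show that the iteration preserves monotonicity. Preserving a cone of functions along this iteration is an idea used, for convex functions, by Fathi, Gozlan and Prod'homme \cite{FGP}.

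\subsection{Additional related works}

Exact tests of a single linear contrast are available for general designs through the polyhedral lemma \cite{LSST,TTLT}. That lemma gives Theorem~\ref{thm:valid} for three consecutive knots. The case $c>b+1$, where later knots are integrated out, is the one that requires Theorem~\ref{thm:mono}. The spacing test of \cite[Section 5]{TTLT} was derived from a reduced selection event, in which some inequalities are dropped. Theorem~\ref{thm:sharp}(ii) shows how much these can matter. Tasaka and Suzuki \cite{TS} proved that the three-knot formula is exact for the one-dimensional fused lasso, by establishing for that design the non-strict inequalities \IC{k}. Tests on the first two knots, and their analogues for Gaussian fields, are studied in \cite{ADM,ADD}.

Fithian et al.\ \cite{FST,FTTT} construct exact selected-model tests for general designs, which are computed by Monte Carlo sampling from a constrained null law. Section~\ref{sec:unknown} applies their method. Gregory and Nordman \cite{GN} obtain limit laws for the LARS knots when $p<n$. We know of no earlier finite-sample result on the validity of \eqref{eq:alpha} for non-consecutive knots when the check fails.

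\subsection{Outline of the paper}

Section~\ref{sec:lars} defines LARS and the frozen knots. Section~\ref{sec:main} describes the selection event and proves Theorems~\ref{thm:law}, \ref{thm:valid} and \ref{thm:free}. It ends with unknown variance and the False Discovery Rate. Section~\ref{sec:counter} gives the counterexamples. Appendix~\ref{app} proves Theorem~\ref{thm:mono} and can be read on its own. The dependencies are as follows.
\begin{center}\small
\begin{tabular}{ll}
\toprule
Result & Depends on\\
\midrule
Theorem~\ref{thm:law}(i), (ii), joint law & Proposition~\ref{prop:event}, Lemma~\ref{lem:flat}\\
Theorem~\ref{thm:law}(iii), comparison & Theorem~\ref{thm:law}(i), Lemma~\ref{lem:flat}, Theorem~\ref{thm:mono}\\
Theorem~\ref{thm:valid}, GSt & Theorem~\ref{thm:law}(iii), Lemma~\ref{lem:tilt}\\
Theorem~\ref{thm:sharp}, optimality & Theorem~\ref{thm:law}(i), Lemmas~\ref{lem:lars}, \ref{lem:flat} and \ref{lem:tilt}\\
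Theorem~\ref{thm:free}, test without check & Theorem~\ref{thm:law}(i), Lemmas~\ref{lem:flat} and \ref{lem:tilt}, Theorem~\ref{thm:mono}\\
\bottomrule
\end{tabular}
\end{center}

\section{Signed Variables and Frozen Knots}\label{sec:lars}

\subsection{The LARS recursion}

The objects $H_k$, $P_k^\perp$ and $u_k$ make sense for any sequence $(i_1,\dots,i_k)$ with linearly independent columns. For $j\in[2p]$, put $\theta_j^k:=\langle X_j,u_k\rangle$ and, when $\theta_j^k<1$,
\[
Z_j^k(y):=\frac{\langle X_j,P_k^\perp y\rangle}{1-\theta_j^k}.
\]
Some $j$ has $\theta^k_j<1$, because $\theta^k_{p+j}=-\theta^k_j$. Given $\hi_1,\dots,\hi_k$, LARS sets
\begin{equation}\label{eq:lars}
\lambda_{k+1}:=\max_{j:\,\theta_j^k<1}Z_j^k(Y)
\end{equation}
and takes for $\hi_{k+1}$ the smallest maximizer. This is the projected formulation in \cite{AD}, with a rule for ties. Given the first $k$ selected variables, all later steps depend on $Y$ only through $P_k^\perp Y$.

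We call $I\in[2p]^K$ \emph{proper} if its columns are linearly independent and, for each $k\in[K]$, we have $\theta^{k-1}_{i_k}<1$ and $i_k$ is the smallest index $j$ for which $Z^{k-1}_j$ is the linear form $Z_{i_k}^{k-1}$.

\subsection{Frozen knots}

Fix a proper $I$. The vector $\eta_k$ lies in $H_k\cap H_{k-1}^\perp$, and $\langle X_{i_k},\eta_k\rangle=1-\theta_{i_k}^{k-1}$. Hence
\[
\eta_k=(1-\theta^{k-1}_{i_k})\,\frac{P_{k-1}^\perp X_{i_k}}{\|P_{k-1}^\perp X_{i_k}\|^2}.
\]
We obtain the orthogonal decomposition
\[
Y=\sum_{k=1}^KL_k\eta_k+W,\qquad L_k:=\frac{\langle\eta_k,Y\rangle}{\|\eta_k\|^2}=Z_{i_k}^{k-1}(Y).
\]
The $L_k$ are the frozen knots of \cite{AD}; the decomposition also appears in \cite{GN}. The variables $L_1,\dots,L_K,W$ are independent, and $L_k\sim\mathcal N(m_k,v_k^2)$. Put $L:=(L_1,\dots,L_K)$ and
\begin{equation}\label{eq:plus}
L_{K+1}=\lambda_+(W):=\max_{j:\,\theta^K_j<1}Z_j^K(W).
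\end{equation}
On $\{\hi=I\}$ we have $\lambda_k=L_k$ for $k\in[K+1]$. Since $P_{k-1}^\perp Y=P_k^\perp Y+L_k\eta_k$, a downward induction gives
\begin{equation}\label{eq:res}
R_k(L)=P_{k-1}^\perp Y+L_ku_{k-1}\quad(k\le K+1),\qquad R_k(L)=P_k^\perp Y+L_ku_k\quad(k\le K).
\end{equation}
The next lemma is standard. We prove it because we allow degenerate designs.

\begin{lemma}\label{lem:lars}
Almost surely, LARS is defined for $r$ steps, $\hi$ is proper, $\lambda_1\ge\cdots\ge\lambda_r>\lambda_{r+1}=0$, and
\begin{equation}\label{eq:feas}
\|X^\top(P_{k-1}^\perp Y+\lambda_ku_{k-1})\|_\infty\le\lambda_k\qquad\text{for }k\in[r+1].
\end{equation}
\end{lemma}

\begin{proof}
Almost surely $\lambda_1=\|X^\top Y\|_\infty>0$. Suppose that the claims hold for the first $k\le r$ steps, and set $h_j(t):=t(1-\theta_j^k)-\langle X_j,P_k^\perp Y\rangle$. By \eqref{eq:res} and \eqref{eq:feas}, $h_j(\lambda_k)\ge0$ for all $j\in[2p]$. For $\theta_j^k<1$ this says $Z_j^k(Y)\le\lambda_k$, so $\lambda_{k+1}\le\lambda_k$.

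Moreover $h_j(\lambda_{k+1})\ge0$ for all $j$. This follows from \eqref{eq:lars} if $\theta_j^k<1$, and from the fact that $h_j$ is nonincreasing otherwise. It is \eqref{eq:feas} at step $k+1$.

If $k<r$, then almost surely $\langle X_j,P_k^\perp Y\rangle>0$ for some $j$, since there are finitely many possible spaces $H_k$. For this $j$, the inequality $h_j(\lambda_k)\ge0$ forces $\theta_j^k<1$. Thus $\lambda_{k+1}>0$ and $X_{\hi_{k+1}}\notin H_k$. The rule for ties gives the last requirement for $\hi$ to be proper. If $k=r$, all the $Z_j^k$ vanish.
\end{proof}

\section{Inference without the Check: Main Results}\label{sec:main}

\subsection{Key notion: the selection event is stable under flattening}

\begin{proposition}\label{prop:event}
If $I$ is proper, then $\{\hi=I\}=\{L\in\cD(W)\}$ up to a null set.
\end{proposition}

\begin{proof}
The inclusion from left to right follows from Lemma~\ref{lem:lars} and \eqref{eq:res}. Conversely, let $L\in\cD(W)$. By \eqref{eq:res}, constraint $k$ gives $Z_j^{k-1}(Y)\le L_k=Z_{i_k}^{k-1}(Y)$ whenever $\theta_j^{k-1}<1$. So if LARS has selected $i_1,\dots,i_{k-1}$, then $i_k$ is a maximizer at step $k$. Distinct linear forms almost surely take distinct values at $Y$, and $I$ is proper. Hence $i_k$ is the smallest maximizer.
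\end{proof}

For $b\in[K]$, let $\cD_b(W)$ be the set of $(\ell_b,\dots,\ell_K)$ with $\ell_b\ge\cdots\ge\ell_{K+1}$ that satisfy constraints $b,\dots,K+1$. These constraints do not involve $\ell_1,\dots,\ell_{b-1}$.

\begin{lemma}\label{lem:flat}
\begin{enumerate}
\item[(a)] The set $\cD_b(W)$ is closed and convex. If it contains $\ell$, it contains $\ell\wedge s$ for all $s\ge\ell_{K+1}$.
\item[(b)] If $\|X^\top u_k\|_\infty\le1$ and $\ell_k\ge\ell_{k+1}$, then constraint $k+1$ implies constraint $k$. In particular, under \IC{b-1},
\[
\cD(W)=\{\ell:\ \ell_1\ge\cdots\ge\ell_b,\ (\ell_b,\dots,\ell_K)\in\cD_b(W)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set is a polyhedron. Let $b\le m\le K+1$. Passing from $\ell$ to $\ell\wedge\ell_m$ cancels the gaps of index less than $m$ and keeps the others. So constraint $k$ for $\ell\wedge\ell_m$ is constraint $\max(k,m)$ for $\ell$, and it holds. For $s\in[\ell_{m+1},\ell_m]$, the vector $\ell\wedge s$ is a convex combination of $\ell\wedge\ell_{m+1}$ and $\ell\wedge\ell_m$.

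(b) Apply the triangle inequality to $R_k=R_{k+1}+(\ell_k-\ell_{k+1})u_k$.
\end{proof}

\subsection{Joint law: proof of Theorem~\ref{thm:law}}\label{sec:law}

(i) A path is proper by Lemma~\ref{lem:lars}. The claim follows from Proposition~\ref{prop:event} and the independence of $L_1,\dots,L_K,W$.

\medskip\noindent
(ii) For the same reasons, the density conditional on $\hi=I$ and $\lambda_{K+1}$ is proportional to \eqref{eq:OG} multiplied by
\[
\psi(\ell):=\Pb\big(\ell\in\cD(W)\ \big|\ \lambda_+(W)=\lambda_{K+1}\big).
\]
In this probability, $W$ has its Gaussian law for the fixed sequence $I$. Under \IC{K}, Lemma~\ref{lem:flat}(b) reduces all constraints to constraint $K+1$, which involves only $W$. So $\psi$ is constant on the ordered cone.

Suppose now that $\|X^\top u_k\|_\infty>1$ for some $k\le K$. Regard $\psi$ as a function of the gaps $\delta_l=\ell_l-\ell_{l+1}$, and let $e_k$ be the $k$-th basis vector. For fixed $W$ and $\delta$, constraint $k$ fails at $\delta+te_k$ when $t$ is large. By dominated convergence,
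\[
\int_{[0,1]^K}\psi(\delta+te_k)\,d\delta\longrightarrow0\qquad(t\to\infty).
\]
Hence $\psi$ is not almost everywhere equal to a positive constant, and the law is not \eqref{eq:OG}.

\medskip\noindent
(iii) Put $d:=K-b+1$ and $x_i:=\ell_{b+i-1}-\lambda_{K+1}$ for $i\in[d]$. For $2\le i\le d$, put
\[
f_i(x):=\varphi_{m_{b+i-1},\,v^2_{b+i-1}}(\lambda_{K+1}+x).
\]
These functions are log-concave. They are nonincreasing on $[0,\infty)$ because $m_{b+i-1}\le\lambda_{K+1}$. Let $C$ be $\cD_b(W)$ in the coordinates $x$.

Use part (i) and Lemma~\ref{lem:flat}(b), and integrate out $\ell_{b+1},\dots,\ell_K$. The density of $(\lambda_1,\dots,\lambda_b)$ is proportional to the marginal of \eqref{eq:OG} multiplied by $\pi_{\ell_b-\lambda_{K+1}}(C)$. By Lemma~\ref{lem:flat}(a),
\[
C=\{x\in O_d:\ x\wedge s\in C\text{ for all }s\ge0\}.
\]
So this factor is nonincreasing in $\ell_b$ by Theorem~\ref{thm:mono}(ii).\qed

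\subsection{The Generalized Spacing test: proof of Theorem~\ref{thm:valid}}\label{sec:gst}

\begin{lemma}\label{lem:tilt}
Let $q$ be a positive probability density on an open interval $J$, with survival function $\bar Q$. Let $\xi$ have density proportional to $q\omega$, and let $\alpha\in(0,1)$. If $\omega$ is nonincreasing, then $\Pb(\bar Q(\xi)\le\alpha)\le\alpha$. If $\omega$ is nondecreasing, then $\Pb(\bar Q(\xi)\le\alpha)\ge\alpha$, with equality only if $\omega$ is constant on $J$.
\end{lemma}

\begin{proof}
Let $\bar Q(t)=\alpha$, and let $\omega_-$ and $\omega_+$ be the $q$-averages of $\omega$ to the left and to the right of $t$. The probability equals $\alpha\omega_+/(\alpha\omega_++(1-\alpha)\omega_-)$. Compare $\omega_-$ and $\omega_+$ with $\omega(t)$.
\end{proof}

To prove Theorem~\ref{thm:valid}, apply Theorem~\ref{thm:law}(iii) with $c-1$ in place of $K$. Since $\mu\in H_a$, we have $m_k=0\le\lambda_c$ for $a<k<c$. Condition on $\hi_1,\dots,\hi_{c-1}$, on $P_{c-1}^\perp Y$ and on $\lambda_1,\dots,\lambda_a$. Then $\lambda_b$ has density proportional to $q\omega$, where $q$ is the density of $\ell_b$ under $Q_{ac}^{\lambda_a,\lambda_c}$ and $\omega$ is nonincreasing. Under \IC{c-1}, $\omega$ is constant by Lemma~\ref{lem:flat}(b).

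Lemma~\ref{lem:tilt} gives the claim under this conditioning. The conditioning variables determine $\hi_c,\dots,\hi_K$, so the theorem follows by averaging.\qed

\begin{remark}
Theorem~\ref{thm:valid} allows the whole path to be used for the global null. The law $Q_{0,r+1}^{\infty,0}$ is a centered Gaussian law conditioned on a cone, so $\sum_k\ell_k^2/v_k^2$ has a $\chi^2_r$ law under it. Hence $\hat\alpha_{0,1,r+1}$ is at most the $\chi_r^2$ tail probability at $\lambda_1^2/v_1^2$, and a large first knot is always detected. In contrast, $\hat\alpha_{012}$ tends to $1$ as $\lambda_2\uparrow\lambda_1$, however large $\lambda_1$ is.
\end{remark}

\subsection{False negative testing after model selection}\label{sec:free}

\subsubsection{Proof of Theorem~\ref{thm:free}}

Condition throughout on $\hi=I$, on $W$ and on $\lambda_1,\dots,\lambda_a$. Write $\lambda:=(\lambda_{a+1},\dots,\lambda_K)$ and
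\[
\cC:=\{\ell\in\R^{K-a}:\ (\lambda_1,\dots,\lambda_a,\ell)\in\cD(W)\}.
\]
This set is closed and convex, and $\lambda^{[s]}\in\cD(W)$ means $\lambda\wedge s\in\cC$. The set in \eqref{eq:star} is closed and contains $\lambda_{a+1}$, so the minimum exists. By Theorem~\ref{thm:law}(i), $\lambda$ lies almost surely in the interior of $\cC$. Hence $\lambda^*<\lambda_{a+1}$ and $\hat c\ge a+2$. Under \IC{a}, Lemma~\ref{lem:flat} with $b=a+1$ gives $\lambda^*=\lambda_{K+1}$, and so $\hat c=K+1$ almost surely. This proves the first and last assertions.

\medskip\noindent
$\circ$ \textbf{Step 1: the event $\{\hat c=c\}$.} Fix $c\in\{a+2,\dots,K+1\}$ and put $d:=c-a-1$. Split $\lambda=(y,z)$, where $y=(\lambda_{a+1},\dots,\lambda_{c-1})$ and $z=(\lambda_c,\dots,\lambda_K)$; the vector $z$ is empty if $c=K+1$. Write $\1:=(1,\dots,1)\in\R^d$ and
\[
\cC_z:=\{y'\in\R^d:(y',z)\in\cC\},\qquad J:=\{t:\ t\1\in\cC_z\}.
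\]
The set $J$ is a closed, possibly empty, subinterval of $[\lambda_c,\infty)$ that depends only on $z$. Observe that
\[
\lambda\wedge s=(y\wedge s,z)\ \text{ for }s\ge\lambda_c,\qquad \lambda\wedge s=(s\1,z\wedge s)\ \text{ for }s\le\lambda_{c-1}.
\]

Suppose that $\hat c=c$, that is, $\lambda_c\le\lambda^*<\lambda_{c-1}$. Then $\lambda^*\in J$. Let $t_0:=\min J$. Since $J$ is an interval, $\lambda\wedge s\in\cC$ for all $s\in[t_0,\lambda^*]$. The minimality of $\lambda^*$ gives $\lambda^*=t_0$.

It follows that $\hat c=c$ if and only if $J\neq\emptyset$ and the following two conditions hold:
\begin{itemize}
\item[(E1)] $y_d>t_0$, and $y\wedge s\in\cC_z$ for all $s\ge t_0$;
\item[(E2)] there is no $t\in[\lambda_{K+1},t_0)$ such that $(s\1,z\wedge s)\in\cC$ for all $s\in[t,t_0]$.
\end{itemize}
Indeed, both hold when $\lambda^*=t_0<\lambda_{c-1}$. Conversely, (E1) gives $\lambda^*\le t_0<\lambda_{c-1}$, and (E2) then gives $\lambda^*=t_0\ge\lambda_c$. The number $t_0$ and condition (E2) depend on $z$ but not on $y$.

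\medskip\noindent
$\circ$ \textbf{Step 2: the law of $\lambda_{a+1}$ on this event.} Assume $\mu\in H_a$, and condition further on $z$ and on $\hat c=c$. By Theorem~\ref{thm:law}(i) and Step 1, $y$ has density proportional to $\prod_{i\le d}\varphi_{0,v_{a+i}^2}(y_i)$ on the set (E1).

Put $x:=y-t_0\1$ and $C:=\cC_z-t_0\1$. Up to a null set, (E1) is $\{x\in O_d: x\wedge s\in C\text{ for all }s\ge0\}$. Since $t_0\ge0$, the functions $f_i(x):=\varphi_{0,v^2_{a+i}}(t_0+x)$ satisfy the hypotheses of Theorem~\ref{thm:mono}. Also, $y_1\le\lambda_a$ on $\cC_z$.

By Theorem~\ref{thm:mono}(ii), $\lambda_{a+1}=y_1$ therefore has density proportional to $q\omega$, where $q$ is the density of $\ell_{a+1}$ under $Q_{ac}^{\lambda_a,t_0}$ and $\omega$ is nonincreasing. As $\lambda^*=t_0$, Lemma~\ref{lem:tilt} bounds the conditional probability of $\{\hat\alpha_a^*\le\alpha\}$ by $\alpha$. Averaging over $z$, $\hat c$ and $W$ completes the proof.\qed

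\subsubsection{Data-dependent model size}

We use the stopping rules of \cite{AD}.

\begin{corollary}
Let $X$ be any design. Let $\hat m\in\{0,\dots,K-1\}$ be such that each event $\{\hat m=a\}$ is determined by $\hi$ and $\lambda_1,\dots,\lambda_a$. Then
\[
\Pb\big(\hat\alpha^*_{\hat m}\le\alpha,\ \mu\in H_{\hat m}\big)\le\alpha\,\Pb(\mu\in H_{\hat m}).
\]
\end{corollary}

\begin{proof}
Integrate the inequality of Theorem~\ref{thm:free} over $\{\hi=I,\hat m=a\}$, and sum over the pairs $(I,a)$ with $\mu\in H_a$.
\end{proof}

\subsection{Exact tests, unknown variance and False Discovery Rate}\label{sec:unknown}

The tests above use only the ordered Gaussian law. They need $\sigma$, and they may be conservative when the check fails. At the price of integrating over $\cD(W)$, Theorem~\ref{thm:law}(i) also yields exact tests. The method, which conditions on sufficient statistics and uses successive conditional quantiles, is that of \cite{FST,FTTT}.

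Let $T:=W$ if $\sigma$ is known. If $\sigma$ is unknown, assume $K<n$ and let $T:=(\|Y\|,W/\|W\|)$. For $k\in[K]$, fix $\ell_l=\lambda_l$ for $l<k$. Consider the law of $(\ell_k,\dots,\ell_K)$ whose density is proportional, in the two cases respectively, to
\begin{equation}\label{eq:exact}
\prod_{l\ge k}\varphi_{0,v_l^2}(\ell_l)\,\1_{\cD(W)}(\ell)
\qquad\text{and}\qquad
\varrho^{\,n-K-2}\,\1_{\cD(\varrho W/\|W\|)}(\ell).
\end{equation}
Here $\varrho^2:=\|Y\|^2-\sum_{l\le K}\ell_l^2\|\eta_l\|^2$, and the second density is restricted to $\varrho^2>0$. Let $\hat p_k$ be the probability of $\{\ell_k\ge\lambda_k\}$ under this law. It tests the hypothesis $\mu\in H_{k-1}$.

\begin{proposition}
Let $X$ be any design, and let $I$ be a path with $\mu\in H_a$ for some $a<K$. Conditional on $\hi=I$, the variables $\hat p_{a+1},\dots,\hat p_K$ are independent, uniform on $(0,1)$, and independent of $\hat p_1,\dots,\hat p_a$. For every $\mu$, the Benjamini--Hochberg procedure at level $\alpha$ applied to $\hat p_1,\dots,\hat p_K$ has False Discovery Rate at most $\alpha$ for the hypotheses $\mu\in H_{k-1}$, $k\in[K]$.
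\end{proposition}

\begin{proof}
Let $k>a$. For fixed $I$, the vector $P_{k-1}^\perp Y$ is centered, isotropic Gaussian in $H_{k-1}^\perp$, and independent of $L_1,\dots,L_{k-1}$. By Proposition~\ref{prop:event}, \eqref{eq:exact} is therefore the law of $(\lambda_k,\dots,\lambda_K)$ given $\hi=I$, $T$ and $\lambda_1,\dots,\lambda_{k-1}$. In the second case, polar coordinates for $W$ contribute $\varrho^{n-K-1}$, and the change of variable from $\varrho$ to $\|Y\|^2$ contributes $1/(2\varrho)$.

So $\hat p_k$ is uniform given these variables, which determine $\hat p_1,\dots,\hat p_{k-1}$. This proves the first claim. Given $\hi=I$, the true hypotheses form a fixed final segment of $[K]$. The Benjamini--Hochberg procedure has False Discovery Rate at most $\alpha$ when the null $p$-values are uniform, independent, and independent of the others \cite{BH}. Average over $I$.
\end{proof}

\begin{remark}
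For the global null, the ordered Gaussian formula can be kept when $\sigma$ is unknown, at the cost of randomizing. Let $\chi$ be an independent chi variable with $n$ degrees of freedom. If $\mu=0$, then $\chi Y/\|Y\|$ is standard Gaussian and selects the same variables as $Y$. So $\hat\alpha_{01c}$, computed with $\|Y\|/\chi$ in place of $\sigma$, is valid for every design. We do not prove a non-randomized Studentized version of Theorems~\ref{thm:valid} and~\ref{thm:free}.
\end{remark}

\section{Testing procedures: Counterexamples}\label{sec:counter}

\subsection{The order of the check: proof of Theorem~\ref{thm:sharp}(i)}

Take $n=p=c$, $K=c-1$ and $\mu=0$. Let $X_j=e_j$ for $j\ne b$, and let
\[
X_b=\tfrac13e_b-\tfrac23(e_{b-2}+e_{b-1})\quad\text{if }b\ge3,\qquad X_b=\tfrac13e_2-\tfrac43e_1\quad\text{if }b=2.
\]
The columns are linearly independent, and they have unit norm if $b\ge3$. Take $I=(1,\dots,K)$. Then $u_k=e_1+\dots+e_k$ for $k<b$, and $u_k=e_1+\dots+e_k+6e_b$ for $k\ge b$. The sequence $I$ is proper. Every entry of every $X^\top u_k$ lies in $[-1,1]$, except $\langle X_b,u_{b-1}\rangle=-4/3$. In particular, \IC{b-2} holds.

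Here $W=Y_ce_c$ and $\lambda_+(W)=|Y_c|$, so constraint $K+1$ always holds. By the argument of Lemma~\ref{lem:flat}(b), applied entry by entry, only one inequality in \eqref{eq:D} remains besides the ordering. It is
\[
\langle X_b,R_{b-1}(\ell)\rangle=\ell_b-\tfrac43(\ell_{b-1}-\ell_b)\ge-\ell_{b-1}.
\]
Therefore
\[
\cD(W)=\{\ell_1\ge\cdots\ge\ell_K\ge|Y_c|,\ \ \ell_{b-1}\le7\ell_b\},
\]
and $I$ is a path by Proposition~\ref{prop:event}.

Condition on $\hi=I$, on $W$ and on $\lambda_1,\dots,\lambda_a$. By Theorem~\ref{thm:law}(i), $\lambda_b$ has density proportional to $q\omega$ on $(\lambda_c,\lambda_a)$, where $q$ is the density of $\ell_b$ under $Q_{ac}^{\lambda_a,\lambda_c}$. If $a=b-1$, then $\omega(t)=\1_{\{7t\ge\lambda_a\}}$. If $a<b-1$, then, since $v_k=\sigma$ for $k<b$,
\[
\omega(t)=1-\Big(\frac{G(7t)}{G(t)}\Big)^{b-a-1},\qquad G(t):=\big(\Phi(\lambda_a/\sigma)-\Phi(t/\sigma)\big)_+,
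\]
where $\Phi$ is the standard Gaussian distribution function. The function $-\log G$ is convex and nondecreasing, so $G(7t)/G(t)$ is nonincreasing.

In both cases $\omega$ is nondecreasing and tends to $1$ as $t\uparrow\lambda_a$. It is not constant when $7\lambda_c<\lambda_a$, an event of positive probability given $\hi=I$. Lemma~\ref{lem:tilt} concludes the proof.\qed

\begin{remark}
In this example with $a=b-1$, the endpoint \eqref{eq:star} is $\lambda^*=\max(\lambda_c,\lambda_a/7)$.
\end{remark}

\subsection{Type I error close to one: proof of Theorem~\ref{thm:sharp}(ii)}

$\circ$ \textbf{Step 1: a planar design.} Let $n=K=2$, $A=\mathrm{Diag}(2,3)$, and
\[
X_j=A\big(\cos(\pi j/p),\ \sin(\pi j/p)\big)^\top,\qquad j\in[p].
\]
Fix $Y$ off the coordinate axes, put $w:=AY/\|AY\|$, and let $p\to\infty$. Then $\|X^\top y\|_\infty\to\|Ay\|$ locally uniformly in $y$. Also $\lambda_1\to\|AY\|$, $X_{\hi_1}\to Aw$ and $u_1\to u:=Aw/\|Aw\|^2$.

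Suppose that $\lambda_1-\lambda_2\to\delta>0$ along a subsequence. Inequality \eqref{eq:feas} at step $2$ reads $\|X^\top(Y-(\lambda_1-\lambda_2)u_1)\|_\infty\le\lambda_2$. In the limit,
\[
\|A(Y-\delta u)\|\le\|AY\|-\delta=\langle w,A(Y-\delta u)\rangle .
\]
This is the equality case of the Cauchy--Schwarz inequality. So $Au$ is parallel to $w$, and $w$ is an eigenvector of $A^2$. This is impossible because $Y$ is off the axes. Hence $\lambda_2/\lambda_1\to1$ almost surely.

Now $\lambda_3=0$, and a centered Gaussian density is decreasing on $[0,\lambda_1]$. Therefore $\hat\alpha_{123}\le1-\lambda_2/\lambda_1\to0$ almost surely, which proves the first claim.

\medskip\noindent
$\circ$ \textbf{Step 2: unit columns.} Fix $p$ such that, for $\mu=0$, the planar design gives $1-\lambda_2/\lambda_1\le\varepsilon$ with probability at least $1-\varepsilon/2$. In $\R e_0\oplus\R^2$, take as columns $e_0$ and the unit vectors
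\[
\tilde x:=\frac{(\|x\|^2-1)e_0+2x}{\|x\|^2+1},
\]
where $x$ runs over the $2p$ signed planar columns. Let $K=3$ and $\mu=Me_0$. For large $M$, the column $e_0$ enters first with probability at least $1-\varepsilon/2$. On this event $\mu\in H_1\subset H_2$.

On the same event, the later steps are those of a planar LARS, run on $P_1^\perp Y\sim\mathcal N_2(0,\sigma^2\mathrm{Id}_2)$ with the signed columns $z':=P_1^\perp z/(1-\langle z,e_0\rangle)$, $z\neq e_0$. To see this, mark the planar objects with primes. By induction $u_{k+1}=e_0+u_k'$, so
\[
1-\langle z,u_{k+1}\rangle=(1-\langle z,e_0\rangle)(1-\langle z',u'_k\rangle),
\]
and the ratios in \eqref{eq:lars} agree.

The vectors $z'$ are $x$, $-x/\|x\|^2$ and $0$. The zero vector cannot enter at a positive knot. If $-x/\|x\|^2$ entered at a knot $\lambda>0$, then $-x$ would have correlation $\|x\|^2\lambda>\lambda$ with the residual, contrary to \eqref{eq:feas}. So $(\lambda_2,\lambda_3)$ are the two knots of the design of Step~1, and $\lambda_4=0$. As before, $\hat\alpha_{234}\le1-\lambda_3/\lambda_2$, and the second claim follows.\qed

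\appendix
\section{Proof of Theorem~\ref{thm:mono}}\label{app}

We work on a lattice and then pass to the limit. Fix $\epsilon>0$ and put $g_k(x):=f_k(\epsilon x)$ for $x\in\N=\{0,1,\dots\}$. By hypothesis,
\begin{equation}\label{eq:ratio}
g_k(x-1)/g_k(x)\ \text{ is at least $1$ and is nondecreasing in }x\ge1 .
\end{equation}
Let $S_N:=\{\nu\in\N^d:\nu_1+\dots+\nu_d=N\}$ and $x_k(\nu):=\nu_k+\dots+\nu_d$. Let $\pp_N$ be the probability on $S_N$ proportional to $\prod_{k\ge2}g_k(x_k(\nu))$.

A \emph{growth coupling} is a probability $\gamma$ on pairs $(\nu,l)\in S_N\times[d]$ under which $\nu$ has law $\pp_N$ and $\nu+e_l$ has law $\pp_{N+1}$. For any probability on $S_N\times[d]$, we call the laws of $\nu$ and $\nu+e_l$ its first and second marginals.

\medskip\noindent
$\circ$ \textbf{Step 1: a growth coupling exists for every $N$.} This follows the usual argument for Efron's theorem. We use induction on $d$, the case $d=1$ being trivial. Define $F_d:=1$ and
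\[
F_{k-1}(y):=\sum_{x=0}^yg_k(x)F_k(x),\qquad k=d,\dots,2.
\]
Products of positive log-concave sequences are log-concave. So are their partial sums. Indeed, if $F(y)=\sum_{x\le y}h(x)$ with $h$ log-concave, then $F(y)/h(y)=\sum_{i\le y}h(y-i)/h(y)$ is nondecreasing, and hence so is $F(y-1)/F(y)$. Thus $F_1$ is log-concave.

Under $\pp_N$, the variable $x_2$ has distribution function $F_1(x)/F_1(N)$ on $\{0,\dots,N\}$. For $x\le N$, monotonicity and log-concavity of $F_1$ give
\[
\frac{F_1(x)}{F_1(N+1)}\le\frac{F_1(x)}{F_1(N)}\le\frac{F_1(x+1)}{F_1(N+1)}.
\]
So the quantile coupling $(\xi,\xi')$ of the laws of $x_2$ under $\pp_N$ and $\pp_{N+1}$ satisfies $\xi'-\xi\in\{0,1\}$.

Given $x_2$, the vector $(\nu_2,\dots,\nu_d)$ has a law of the same type in dimension $d-1$, with total $x_2$ and weights $g_3,\dots,g_d$. If $\xi'=\xi$, use the same such vector twice and take $l=1$. If $\xi'=\xi+1$, the two first coordinates agree, and we use the coupling given by the induction hypothesis.

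\medskip\noindent
$\circ$ \textbf{Step 2: there is a growth coupling such that}
\begin{equation}\label{eq:rates}
\frac{\gamma(\nu,1)}{\nu_1+1}\ge\frac{\gamma(\nu,2)}{\nu_2+1}\ge\cdots\ge\frac{\gamma(\nu,d)}{\nu_d+1}\qquad\text{for all }\nu\in S_N .
\end{equation}
Order $S_N$, and likewise $S_{N+1}$, by setting $\nu\preceq\tilde\nu$ if $x_k(\nu)\le x_k(\tilde\nu)$ for all $k$. Adding $e_l$ raises $x_1,\dots,x_l$ by one and leaves the others unchanged, so $\nu+e_l\preceq\nu+e_{l+1}$. Consider measures of the form
\[
\gamma(\nu,l)=(\nu_l+1)\,\pp_N(\nu)\,A(\nu)\,B(\nu+e_l),
\]
where $A$ and $B$ are positive functions on $S_N$ and $S_{N+1}$. Such a measure satisfies \eqref{eq:rates} whenever $B$ is nonincreasing. Its first marginal is $\pp_N$ if
\begin{equation}\label{eq:A}
\frac1{A(\nu)}=\sum_{l}(\nu_l+1)\,B(\nu+e_l),\qquad\nu\in S_N,
\end{equation}
and its second marginal is $\pp_{N+1}$ if
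\begin{equation}\label{eq:B}
\frac1{B(\kappa)}=\sum_{l:\,\kappa_l\ge1}\kappa_l\,A(\kappa-e_l)\,\frac{\pp_N(\kappa-e_l)}{\pp_{N+1}(\kappa)},\qquad\kappa\in S_{N+1}.
\end{equation}
Start from $B\equiv1$, and update $A$ by \eqref{eq:A} and $B$ by \eqref{eq:B} in turn.

\smallskip\noindent
\emph{Step 2.1: if $B$ is nonincreasing, then \eqref{eq:A} makes $A$ nondecreasing.} For $q\in[N+d]$, define $\nu^{+q}$ by
\[
x_k(\nu^{+q}):=x_k(\nu)+\1_{\{q\le x_k(\nu)+d+1-k\}},\qquad k\in[d].
\]
As $k$ goes from $1$ to $d+1$, the number $x_k(\nu)+d+1-k$ decreases from $N+d$ to $0$ by steps $\nu_k+1$. Hence $\nu^{+q}=\nu+e_l$ for exactly $\nu_l+1$ values of $q$, and
\[
\frac1{A(\nu)}=\sum_{q=1}^{N+d}B(\nu^{+q}).
\]
Each map $\nu\mapsto\nu^{+q}$ preserves the order, so this sum is nonincreasing.

\smallskip\noindent
\emph{Step 2.2: if $A$ is nondecreasing, then \eqref{eq:B} makes $B$ nonincreasing.} For $q\in[N+1]$, define $\kappa^{-q}$ by
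\[
x_k(\kappa^{-q}):=x_k(\kappa)-\1_{\{q\le x_k(\kappa)\}},\qquad k\in[d].
\]
Then $\kappa^{-q}=\kappa-e_l$ for exactly $\kappa_l$ values of $q$. The map $\kappa\mapsto\kappa^{-q}$ preserves the order, because $x\mapsto x-\1_{\{q\le x\}}$ is nondecreasing on the integers. Thus
\[
\frac1{B(\kappa)}=(\mathrm{const})\sum_{q=1}^{N+1}A(\kappa^{-q})\prod_{k\ge2}\tau_{k,q}(x_k(\kappa)),\qquad
\tau_{k,q}(x):=\begin{cases}1&\text{if }x<q,\\ g_k(x-1)/g_k(x)&\text{if }x\ge q.\end{cases}
\]
By \eqref{eq:ratio}, each $\tau_{k,q}$ is nondecreasing. So every term is a product of positive nondecreasing functions of $\kappa$, and $1/B$ is nondecreasing.

\smallskip\noindent
\emph{Step 2.3: passage to the limit.} The updates produce positive probabilities $\gamma^1,\gamma^2,\dots$, all of which satisfy \eqref{eq:rates} by Steps 2.1 and 2.2. Each has one correct marginal. We control the other by the argument of Csisz\'ar \cite{Cs}.

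Let $\bar\gamma^j$ be the marginal of $\gamma^j$ that is corrected next, and let $\pp\in\{\pp_N,\pp_{N+1}\}$ be its target. Then $\gamma^{j+1}/\gamma^j$ equals $\pp/\bar\gamma^j$, evaluated at $\nu$ or at $\nu+e_l$ as appropriate. Let $\gamma^*$ be the coupling of Step~1. Both its marginals are correct, so the Kullback--Leibler divergences satisfy
\[
\mathrm{KL}(\gamma^*\,|\,\gamma^j)-\mathrm{KL}(\gamma^*\,|\,\gamma^{j+1})=\mathrm{KL}(\pp\,|\,\bar\gamma^j).
\]
The left side telescopes, and $\mathrm{KL}(\gamma^*|\gamma^1)$ is finite. Hence the right side tends to $0$. Any limit point of $(\gamma^j)$ is therefore a growth coupling, and it satisfies \eqref{eq:rates}.

\medskip\noindent
$\circ$ \textbf{Step 3: Gamma smoothing.} Let $U$ be as in (i), written as a function of the gaps. For $\nu\in\N^d$, let $G_1,\dots,G_d$ be independent Gamma variables with shapes $\nu_l+1$ and unit scale, and put
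\[
\tilde U(\nu):=\E\,U(\epsilon G_1,\dots,\epsilon G_d).
\]
Size-biasing a Gamma variable raises its shape by one, so $(\nu_l+1)\tilde U(\nu+e_l)=\E[G_l\,U(\epsilon G)]$. With $T_m:=G_1+\dots+G_m$, this gives
\[
D_m(\nu):=\sum_{l\le m}(\nu_l+1)\big(\tilde U(\nu+e_l)-\tilde U(\nu)\big)=\mathrm{Cov}\big(T_m,U(\epsilon G)\big).
\]
The variable $T_m$ is independent of $(G_1/T_m,\dots,G_m/T_m,G_{m+1},\dots,G_d)$. Given that vector, $U(\epsilon G)$ is a nondecreasing function of $T_m$, because $U$ is stretch-increasing. Hence $D_m(\nu)\ge0$.

Take $\gamma$ from Step~2, and put $w_l:=\gamma(\nu,l)/(\nu_l+1)$ and $w_{d+1}:=0$. Summation by parts and \eqref{eq:rates} give
\[
\sum_l\gamma(\nu,l)\big(\tilde U(\nu+e_l)-\tilde U(\nu)\big)=\sum_{m=1}^d(w_m-w_{m+1})\,D_m(\nu)\ge0 .
\]
Summing over $\nu\in S_N$ shows that $N\mapsto\sum_\nu\pp_N(\nu)\tilde U(\nu)$ is nondecreasing.

\medskip\noindent
$\circ$ \textbf{Step 4: proof of (i).} Fix $t>0$, take $N=\lfloor t/\epsilon\rfloor$, and let $\epsilon\to0$. By convergence of Riemann sums, the law of $\epsilon\nu$ under $\pp_N$ converges weakly to the law of the gaps under $\pi_t$. Moreover,
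\[
\E\big[(\epsilon G_l-\epsilon\nu_l)^2\mid\nu\big]=\epsilon^2(\nu_l+2)\le\epsilon t+2\epsilon^2\to0.
\]
Hence $\sum_\nu\pp_N(\nu)\tilde U(\nu)\to\int U\,d\pi_t$. This limit is nondecreasing in $t$ by Step~3.

\medskip\noindent
$\circ$ \textbf{Step 5: proof of (ii).} We may assume $C\ne\emptyset$. Define the continuous function
\[
V(x):=\max_{k\in[d+1]}\mathrm{dist}(x\wedge x_k,\,C),\qquad x\in O_d .
\]
The gaps of $x\wedge x_k$ are $\delta_l\1_{\{l\ge k\}}$. Let $x'$ be obtained from $x$ by multiplying the first $m$ gaps by $s\in[0,1]$. Comparing gaps, we find
\[
x'\wedge x'_k=\begin{cases}s\,(x\wedge x_k)+(1-s)\,(x\wedge x_{m+1})&\text{if }k\le m,\\ x\wedge x_k&\text{if }k>m.\end{cases}
\]
The distance to $C$ is a convex function, so $V(x')\le V(x)$. Thus $V$ is stretch-increasing.

Every $x\wedge s$ with $s\ge0$ is a convex combination of two of the points $x\wedge x_k$. As $C$ is closed and convex, $V(x)=0$ if and only if $x\wedge s\in C$ for all $s\ge0$. Apply (i) to $U=\min(1,MV)$ and let $M\to\infty$. This shows that $\pi_t\{V>0\}$ is nondecreasing in $t$, which is (ii).\qed

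\end{document}
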